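\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{demo}{\par\medskip\noindent{\sc Proof}.\ \ignorespaces}
{\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}
\title{Minimization implies integrability:\\ a proof by the first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Tonelli Hamiltonian whose dual Ma\~n\'e sets cover the
cotangent bundle of a compact connected manifold. By a theorem of
M.-C.~Arnaud, these sets form a partition into invariant Lipschitz
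Lagrangian graphs, a generic graph is $C^1$, and Mather's $\beta$ function
is differentiable. We give a short proof of the whole statement. It rests
on one remark: the least action of a loop of given duration has zero
derivative with respect to the base point.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
This article is about the dual tiered Ma\~n\'e set $\Nc^T_*(H)$ of a
Tonelli Hamiltonian,\footnote{Definitions are given in section \ref{S2}.}
that is, the union of the dual Ma\~n\'e sets $\Nc_c^*$ over all
$c\in H^1(M,\R)$. We give a simpler proof of the following result of
M.-C.~Arnaud \cite[Theorem 1]{Ar11}.

\begin{thm}\label{T1}
For a Tonelli Hamiltonian $H:T^*M\to\R$, with $M$ compact and connected,
the following are equivalent:
\begin{enumerate}
\item $T^*M$ can be partitioned into invariant Lipschitz Lagrangian graphs;
\item $\Nc^T_*(H)=T^*M$.
\end{enumerate}
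When they hold, the only such partition is $(\Nc_c^*)_{c\in H^1(M,\R)}$,
and:
\begin{enumerate}
\item[$\bullet$] for some invariant dense $G_\delta$ set $\Gc\subset T^*M$,
every graph of the partition meeting $\Gc$ is of class $C^1$;
\item[$\bullet$] Mather's function $\beta$ is differentiable at every point.
\end{enumerate}
\end{thm}

As in \cite{Ar11}, one deduces:

\begin{cor}\label{C2}
If the invariant Lipschitz (resp.\ smooth) Lagrangian graphs of such a
Hamiltonian cover $T^*M$, then they form a partition of $T^*M$.
\end{cor}

The main point is that assertion 2 forces every projected Aubry set to be
equal to $M$. The proof in \cite{Ar11} has two stages. Totally periodic
graphs are first built by minimizing in a fixed homotopy class and comparing
minimizing measures with the same rotation vector. An arbitrary cohomology
class is then reached by approximation, using a lemma on the initial
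velocities of long minimizing loops that relies on the convergence of the
Lax--Oleinik semi-group. The last two assertions of the theorem are quoted
from \cite{Ar08}, a study of Green bundles, and from \cite{MS}.

Arcostanzo, Arnaud, Bolle and Zavidovique \cite{AABZ} obtained the partition
on the torus assuming only that there are no conjugate points. They keep the
two stages, with an argument of Busemann in the first and a shorter second
one. Motonaga \cite{Mo} studied the passage from full projected Aubry sets
to the partition.

We start from the same observation as \cite{Ar11}: under assertion 2, a
minimizing loop has no corner at its base point. But the jump of momentum at
this corner is the derivative of the minimal action with respect to the base
point. So the minimal action is constant, and the projected Aubry set, being
non-empty, is $M$. This is the classical reason why the action is constant
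along a family of periodic orbits with the same period; what we add is its
use on unconstrained loops, for every cohomology class at once. It replaces
both stages by proposition \ref{Pkey}, which needs no homotopy classes,
invariant measures or limits of graphs.

We also prove the other assertions instead of quoting them. Disjointness of
the graphs and differentiability of $\beta$ come from a single convexity
argument, whose idea is due to Massart \cite{Mas} and is used in
\cite{Ar11,AABZ,Mo}. For the $C^1$ regularity we borrow from Arnaud
\cite{Ar08,Ar09} the idea of trapping a graph between the forward and
backward images of the vertical, and of using semi-continuity. We need only
finite times: on a periodic graph, the gap between these images is divided
by $k$ after $k$ periods. Hence the Green bundles and their dynamical
criterion are not required.

From Aubry--Mather theory we use only the facts (F1)--(F4) below, which hold
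for every Tonelli Hamiltonian.

\section{Background on minimizing orbits and invariant graphs}\label{S2}
Nothing in this section is new.

\subsection{Tonelli functions}
The manifold $M$ is compact, connected and without boundary, and
$\pi:T^*M\to M$ is the projection. We fix Riemannian metrics on $M$ and
$T^*M$. A {\em Tonelli Hamiltonian} is a $C^2$ function $H:T^*M\to\R$ that
is superlinear in the fibers and whose fiberwise Hessian $H_{pp}$ is
positive definite. Its flow $(\varphi_t)$ is complete, symplectic and $C^1$.
Let $L:TM\to\R$ be the associated Lagrangian and
$\Lc(q,v)=(q,\partial_vL(q,v))$ the Legendre map. Fenchel's inequality says
that $L(q,v)+H(q,p)\geq p\cdot v$, with equality exactly when
$(q,p)=\Lc(q,v)$. An {\em extremal} is the projection $\gamma$ of an orbit;
this orbit is then $\Lc(\gamma,\dot\gamma)$. A point is {\em $T$-periodic}
if it is fixed by $\varphi_T$.

\subsection{Ma\~n\'e and Aubry sets, Mather's functions}
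Choose smooth closed 1-forms $\lambda_c$ of class $c$, depending linearly on
$c\in H^1(M,\R)$. Curves are absolutely continuous. In Ma\~n\'e's
description \cite{Man,CI}, Mather's $\alpha(c)$ is the least $k\in\R$ such
that the action of $L-\lambda_c+k$ is bounded below on the set of all curves
defined on compact intervals. For $\gamma:[a,b]\to M$, put
$$L_c=L-\lambda_c+\alpha(c),\qquad
A_c(\gamma)=\int_a^bL_c(\gamma,\dot\gamma)\,dt.$$
Let $h^c_T(q,q')$ be the infimum of $A_c$ over the curves from $q$ to $q'$
of duration $T>0$, and let $m^c=\inf_{T>0}h^c_T$.

\begin{defin}
\begin{enumerate}
\item[$\bullet$] An extremal $\gamma:\R\to M$ is {\em $c$-semistatic} if
$A_c(\gamma_{|[a,b]})=m^c(\gamma(a),\gamma(b))$ for all $a<b$. The union of
the corresponding orbits is the {\em dual Ma\~n\'e set} $\Nc_c^*$, and
$\Nc^T_*(H)=\bigcup_c\Nc_c^*$.
\item[$\bullet$] The {\em projected Aubry set} is
$\Ac_c=\{q\in M;\ \liminf_{T\to+\infty}h^c_T(q,q)=0\}$.
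\item[$\bullet$] A function $u:M\to\R$ is {\em $c$-dominated} if
$u(\gamma(b))-u(\gamma(a))\leq A_c(\gamma)$ for every curve
$\gamma:[a,b]\to M$. An example is $m^c(q_0,\cdot)$, for any $q_0\in M$.
\end{enumerate}
\end{defin}

We use the following standard facts; general references are \cite{CI,Fa}.
\begin{enumerate}
\item[(F1)] The infimum $h^c_T(q,q')$ is attained, and every curve attaining
it is an extremal. The functions $h_T^c$ and $m^c$ are Lipschitz, and
$m^c(q,q)=0$.
\item[(F2)] The function $\alpha$ is finite, convex and superlinear, and
Mather's function $\beta:H_1(M,\R)\to\R$ is its convex conjugate
\cite{Mat91}.
\item[(F3)] The set $\Ac_c$ is non-empty. Above each $q\in\Ac_c$ there is
exactly one point $\omega_c(q)$ of $\Nc_c^*$, and $\omega_c$ is Lipschitz on
$\Ac_c$ (the graph theorem of Mather and Ma\~n\'e \cite{Mat93,Man,CDI}).
\item[(F4)] Every $c$-dominated function $u$ is differentiable at every
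$q\in\Ac_c$, and $\lambda_c(q)+du(q)=\omega_c(q)$ \cite{Fa,FS}.
\end{enumerate}

\subsection{Invariant Lagrangian graphs}
A {\em Lipschitz Lagrangian graph} of class $c$ is the graph $\Tc$ of a form
$\omega=\lambda_c+du$ with $u\in C^{1,1}(M)$. By Rademacher's theorem,
$\omega$ is differentiable almost everywhere; wherever it is differentiable,
the tangent space of $\Tc$ is Lagrangian. In this subsection $\Tc$ is
assumed to be invariant. We recall two classical properties, with their
proofs.

\begin{prop}\label{Pcal}
We have $H=\alpha(c)$ on $\Tc$, and $\Tc\subset\Nc_c^*$.
\end{prop}
\begin{demo}
Where it exists, the tangent space of $\Tc$ is Lagrangian and contains the
Hamiltonian vector field, so $dH$ vanishes on it. Thus the Lipschitz
function $H\circ\omega$ is a constant $k$. By Fenchel's inequality,
$$\ell(q,v)=L(q,v)-\omega(q)\cdot v+k$$
is non-negative and vanishes exactly on $\Lc^{-1}(\Tc)$. For every curve,
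\begin{equation}\label{Ecal}
\int_a^b(L-\lambda_c+k)(\gamma,\dot\gamma)\,dt
=u(\gamma(b))-u(\gamma(a))+\int_a^b\ell(\gamma,\dot\gamma)\,dt.
\end{equation}
This is bounded below, and it stays bounded on arbitrarily long pieces of
orbits of $\Tc$. Hence $k=\alpha(c)$. By (\ref{Ecal}) again, the projections
of these orbits are $c$-semistatic.
\end{demo}

For $z\in T^*M$, let $V(z)=\ker D\pi(z)$ be the vertical and
$G_t(z)=D\varphi_t\,V(\varphi_{-t}(z))$. When the Lagrangian space $G_t(z)$
is transverse to $V(z)$, it is, in canonical coordinates, the graph of a
symmetric matrix $S_t(z)$. The next statement is the usual Sturm comparison;
see \cite{CI99,Ar08}.

\begin{prop}\label{Pcomp}
For $z=\omega(q)\in\Tc$ and $t\neq0$, the space $G_t(z)$ is transverse to
$V(z)$. If $\omega$ is differentiable at $q$ and $t>0$, then
$S_{-t}(z)<D\omega(q)<S_t(z)$.
\end{prop}
\begin{demo}
Let $K$ be a Lipschitz constant of $\omega:M\to T^*M$. If $\omega$ is
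differentiable at $q$, let $P=T_z\Tc$. For $w\in P$ and $s\in\R$, the vector
$D\varphi_sw$ is the velocity of a path in $\Tc$, so
$\|D\varphi_sw\|\leq K\|D\pi\,D\varphi_sw\|$. At any other $z$, let $P$ be a
limit of tangent spaces at points tending to $z$; the inequality persists.
In both cases, every $P_s=D\varphi_sP$ is Lagrangian and transverse to the
vertical.

In canonical coordinates, the linearized flow is given by
$\dot\xi=H_{pq}\xi+H_{pp}\eta$ and $\dot\eta=-H_{qq}\xi-H_{qp}\eta$. So $P_s$
is the graph of a symmetric matrix $W(s)$ with
$$\dot W+WH_{pp}W+WH_{pq}+H_{qp}W+H_{qq}=0.$$
Put $\zeta=\eta-W\xi$ and $E=H_{pq}+H_{pp}W$. Then
$\dot\xi=E\xi+H_{pp}\zeta$ and $\dot\zeta=-E^{\top}\zeta$, whence
$$\frac{d}{ds}(\zeta\cdot\xi)=H_{pp}\zeta\cdot\zeta.$$
The number $\zeta\cdot\xi$ does not depend on the chart, since $\zeta$ is
the vertical component in the splitting $P_s\oplus V$.

Take the solution whose value at $s=0$ is a given non-zero vector of
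$G_t(z)$. At $s=-t$ it is vertical. So it never belongs to $P_s$, and
$\zeta$ never vanishes. Therefore $\zeta\cdot\xi$ is strictly increasing and
vanishes at $s=-t$; at $s=0$ it has the sign of $t$. This gives
$\xi(0)\neq0$, which is the transversality, and shows that
$(S_t(z)-W(0))\xi(0)\cdot\xi(0)$ has the sign of $t$.
\end{demo}

\section{Proof of theorem \ref{T1}}
Proposition \ref{Pcal} gives $1\Rightarrow2$. From now on, suppose that
$\Nc^T_*(H)=T^*M$. Here is the main step.

\begin{prop}\label{Pkey}
Let $c\in H^1(M,\R)$ and $T>0$. Every loop attaining $h^c_T(q,q)$ is the
projection of a $T$-periodic orbit, and $f(q)=h^c_T(q,q)$ does not depend on
$q$.
\end{prop}
\begin{demo}
Such a loop extends to an extremal $\gamma:\R\to M$, which is $d$-semistatic
for some class $d$. So $A_d(\gamma_{|[0,T]})=m^d(q,q)=0$, and removing the
loop from $\gamma_{|[-1,T+1]}$ leaves a curve whose action $A_d$ is still
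$m^d(\gamma(-1),\gamma(T+1))$. By (F1) this curve is an extremal and has no
corner. Thus $\dot\gamma(T)=\dot\gamma(0)$, which is the first claim.

Now move the base point. In a chart centered at $q$, and for small $y$, set
$\gamma_y=\gamma+\chi y$, where $\chi:[0,T]\to[0,1]$ is smooth, equals $1$
at $0$ and $T$, and is supported close to these two times. The $C^1$
function $g(y)=A_c(\gamma_y)$ satisfies $g\geq f$ and $g(0)=f(0)$. By the
first variation formula,
$$dg(0)=\partial_vL_c(q,\dot\gamma(T))-\partial_vL_c(q,\dot\gamma(0))=0.$$
Hence $df$ vanishes wherever it exists. As $f$ is Lipschitz and $M$ is
connected, $f$ is constant.
\end{demo}

The condition defining $\Ac_c$ is therefore independent of $q$. Since
$\Ac_c\neq\emptyset$, we get $\Ac_c=M$ for every $c$. By (F3) and (F4), the
invariant set $\Nc_c^*$ is the graph $\Gc_c$ of the Lipschitz form
$$\omega_c=\lambda_c+du_c,$$
where $u_c$ is {\em any} $c$-dominated function. By proposition \ref{Pcal},
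$H\circ\omega_c=\alpha(c)$.

\begin{prop}\label{Pconv}
The function $\alpha$ is strictly convex, and the graphs $\Gc_c$ are
pairwise disjoint.
\end{prop}
\begin{demo}
Let $c\neq d$, $e=\frac12(c+d)$ and
$\kappa=\frac12(\alpha(c)+\alpha(d))-\alpha(e)\geq0$. Then
$$L_e=\tfrac12(L_c+L_d)-\kappa.$$
Suppose that $\kappa=0$. Then $\frac12(u_c+u_d)$ is $e$-dominated, so
$\omega_e=\frac12(\omega_c+\omega_d)$. Moreover
$H\circ\omega_e=\frac12(H\circ\omega_c+H\circ\omega_d)$. As $H$ is strictly
convex in the fibers, $\omega_c=\omega_d$, which contradicts $c\neq d$. So
$\kappa>0$.

If an orbit lay in $\Gc_c\cap\Gc_d$, its actions $A_c$ and $A_d$ on $[0,t]$
would be values of $m^c$ and $m^d$, hence bounded. Its action $A_e$ would
then tend to $-\infty$ as $t\to+\infty$, whereas $A_e$ is bounded below.
\end{demo}

The graphs $\Gc_c$ cover $T^*M$ by hypothesis, so $2\Rightarrow1$ is proved.
By proposition \ref{Pcal}, any invariant Lipschitz Lagrangian graph is
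contained in some $\Gc_c$, hence equal to it; so the partition is unique. If
$\beta$ had two subderivatives $c\neq d$ at some point, its conjugate
$\alpha$ would be affine on $[c,d]$. So $\beta$ is differentiable
everywhere.

\medskip
It remains to find the set $\Gc$. We begin with the topology of the
partition.

\begin{prop}\label{Phomeo}
The bijection $\Phi:(q,c)\mapsto\omega_c(q)$ from $M\times H^1(M,\R)$ to
$T^*M$ is a homeomorphism.
\end{prop}
\begin{demo}
Adding short unit speed geodesics at the ends of an almost optimal curve
shows that $m^c(q,q')$ is upper semi-continuous in $(c,q,q')$. Put
$\gamma_z(t)=\pi(\varphi_t(z))$. The conditions
$A_c(\gamma_{z|[a,b]})\leq m^c(\gamma_z(a),\gamma_z(b))$, which express that
$z\in\Nc_c^*$, are then closed in $(c,z)$. So $\Phi$ has a closed graph.
Since $H(\Phi(q,c))=\alpha(c)$ and both $H$ and $\alpha$ are continuous and
proper, $\Phi$ and $\Phi^{-1}$ send compact sets into compact sets. Hence
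both are continuous.
\end{demo}

Call a class $c$ {\em periodic} if $\Gc_c$ contains a $T$-periodic point for
some $T>0$.

\begin{prop}\label{Pper}
The periodic classes are dense. If $\Gc_c$ contains a $T$-periodic point,
then $\varphi_T$ is the identity on $\Gc_c$.
\end{prop}
\begin{demo}
Fix $c$. By (\ref{Ecal}), the action $A_c$ of a loop is the integral along
it of $\ell=L-\omega_c+\alpha(c)$. This function is continuous, superlinear
and non-negative, with zero set $\Lc^{-1}(\Gc_c)$.

Choose $q\in M$ and $T_n\to+\infty$ with $h^c_{T_n}(q,q)\to0$. By
proposition \ref{Pkey}, the minimizing loops come from periodic orbits, and
on these we find points $z_n$ with $\ell(\Lc^{-1}(z_n))\to0$. A subsequence
converges to a point of $\Gc_c$. By proposition \ref{Phomeo}, the
corresponding periodic classes converge to $c$.

If $\Gc_c$ contains a $T$-periodic point, then $h^c_T(q,q)=0$ for one $q$,
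hence for all $q$ by proposition \ref{Pkey}. So each $q$ is the base point
of a loop of duration $T$ along which $\ell=0$. Its orbit lies in $\Gc_c$,
and $\varphi_T(\omega_c(q))=\omega_c(q)$.
\end{demo}

Proposition \ref{Pcomp} now applies at every point of $T^*M$. As the flow is
$C^1$, the matrix $S_t(z)$ is continuous in $z$ for each $t\neq0$. For
$t>0$, put
$$\Delta_t(z)=S_t(z)-S_{-t}(z),\qquad
\delta_t(c)=\max_{q\in M}\|\Delta_t(\omega_c(q))\|.$$
Being a difference of two slopes, $\Delta_t(z)$ is a quadratic form on
$T_{\pi(z)}M$ that does not depend on the chart. Each $\delta_t$ is
continuous by proposition \ref{Phomeo}, so
$$R=\Big\{c;\ \inf_{t>0}\delta_t(c)=0\Big\}
=\bigcap_{n\geq1}\bigcup_{t>0}\{\delta_t<1/n\}$$
is a $G_\delta$ subset of $H^1(M,\R)$.

\begin{prop}\label{PC1}
Every periodic class belongs to $R$, and $\omega_c$ is $C^1$ for every
$c\in R$.
\end{prop}
\begin{demo}
Let $c$ be periodic, so that some $\varphi_T$ is the identity on $\Gc_c$.
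Let $\omega_c$ be differentiable at $q$ and put $z=\omega_c(q)$. On
$T_z(T^*M)$, use the symplectic coordinates
$(\xi,\zeta)=(\xi,\eta-D\omega_c(q)\xi)$. The symplectic map $D\varphi_T(z)$
fixes every vector of $T_z\Gc_c=\{\zeta=0\}$, so it has the form
$(\xi,\zeta)\mapsto(\xi+B\zeta,\zeta)$. For every integer $k\neq0$, the
space $G_{kT}(z)$ thus consists of the vectors $(kB\zeta,\zeta)$. It is
transverse to the vertical, so $B$ is invertible and
$S_{kT}(z)=D\omega_c(q)+\frac1kB^{-1}$. Hence
$$\Delta_{kT}(z)=\tfrac1k\,\Delta_T(z)\qquad(k\geq1).$$
By density and continuity, this holds at every point of $\Gc_c$. So
$\delta_{kT}(c)=\delta_T(c)/k$, and $c\in R$.

Now let $c\in R$ and choose $t_n>0$ with $\delta_{t_n}(c)\to0$. On a ball
relatively compact in a chart, proposition \ref{Pcomp} gives
$$0\leq S_{t_n}\circ\omega_c-D\omega_c\leq\Delta_{t_n}\circ\omega_c
\quad\hbox{almost everywhere.}$$
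Thus $D\omega_c$ is a limit in $L^\infty$ of continuous functions, and
agrees almost everywhere with a continuous function. A Lipschitz map with
this property is $C^1$.
\end{demo}

By propositions \ref{Pper} and \ref{PC1}, the $G_\delta$ set $R$ is dense.
Then $\Gc=\Phi(M\times R)=\bigcup_{c\in R}\Gc_c$ is an invariant dense
$G_\delta$ subset of $T^*M$. The graphs of the partition that meet it are
the $\Gc_c$ with $c\in R$, and they are $C^1$. Theorem \ref{T1} is proved.

\section{Proof of corollary \ref{C2}}
By proposition \ref{Pcal}, the hypothesis implies $\Nc^T_*(H)=T^*M$. We saw
after proposition \ref{Pconv} that every invariant Lipschitz Lagrangian
graph is then one of the $\Gc_c$. Two distinct graphs of the given covering,
whether Lipschitz or smooth, are therefore disjoint.

\end{document}
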